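\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\jj}{\mathbf j}
\newcommand{\at}{\mathfrak a}
\newcommand{\one}{\mathsf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{sh}

\title[Optimal Chernoff--Hoeffding inequalities]{Optimal Chernoff--Hoeffding inequalities for arbitrary multi-parameter structures}
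\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification:} 42B25, 60E15, 60G48.}
\thanks{{\it Key words and phrases:} Chernoff--Hoeffding inequality; square functions; almost orthogonality; combinatorial dimension; Shilov boundary.}

\begin{document}

\begin{abstract}
For every set $\Lambda\subseteq\Z^n$ of scales we find the order of the best constant in the reverse $L^p$ square function inequality, and hence the optimal Chang--Wilson--Wolff estimate. For martingales, its square is the largest number of points of $\Lambda$ in a $p\times\dots\times p$ product set. For almost orthogonal atoms, its square is the largest number of cells that $\Lambda$ meets in a $p\times\dots\times p$ grid of intervals. In the second result the only hypothesis is the case $p=2$ of the conclusion for all subfamilies.

The upper bounds hold on all products of spaces of homogeneous type. In two parameters the martingale constant can grow with any exponent between $1/2$ and $1$, whereas under almost orthogonality only the two endpoints occur. As an application we estimate area functions with an arbitrary set of dilations, in particular on the Shilov boundaries of Nagel and Stein.
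\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

\subsection{Background and aim}
Hoeffding's inequality \cite{Ho} gives a sum of bounded independent variables a Gaussian tail. Chang, Wilson and Wolff \cite{CWW} showed that independence can be replaced by a bound on the square function. In terms of moments, a dyadic martingale $F$ with square function $S$ satisfies $\|F\|_p\le C\sqrt p\,\|S\|_p$ for $p\ge2$. With $n$ independent scales the estimate becomes
\begin{equation}\label{e:product}
\|F\|_p\le Cp^{n/2}\|S\|_p,\qquad p\ge 2,
\end{equation}
and a bounded square function gives the local integrability of $\exp(c|F|^{2/n})$. This goes back to Pipher \cite{Pi} and R.~Fefferman and Pipher \cite{FP}. Recently Li, Pipher and Wu \cite{LPW} proved \eqref{e:product} on products of spaces of homogeneous type. They also replaced cancellation by an almost orthogonality condition, imposed on one variable after another.

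Often the scales are not independent. For Haar functions on rectangles of one fixed volume, the exponent in \eqref{e:product} drops to $(n-1)/2$; this fact is used throughout \cite{BLV}. Flag structures are treated in \cite{HLWW}, and work of Li and Wu on Zygmund dilations is described at the end of \cite{LPW}. Each of these results concerns one particular structure. This leads to the following question.

\smallskip
{\bf For an arbitrary set of scales, what takes the place of $p^{n/2}$ in \eqref{e:product}? Does the answer change when cancellation is replaced by almost orthogonality?}
\smallskip

We answer both parts, for every set of scales and every $p\ge2$, up to constants that depend on neither.

\subsection{Statement of main results}
Let $(X_i,\rho_i,\mu_i)$, $1\le i\le n$, be spaces of homogeneous type, each with a system of dyadic cubes, and let $(X,\mu)$ be their product. There is $\theta>0$ such that every child of a cube has at least $\theta$ times its measure. The \emph{scale} $\kk(R)\in\Z^n$ of a dyadic rectangle $R$ lists the generations of its sides.

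Let $\B$ be a finite collection of dyadic rectangles, with union $\sh\B$. We call real functions $\at_R$, $R\in\B$, \emph{atoms} if
\begin{itemize}
\item[\textbf{(P1)}] $\at_R$ is supported on $R$;
\item[\textbf{(P2)}] $\at_R$ is constant on each product of children of the sides of $R$.
\end{itemize}
We write
$$
F=\sum_{R\in\B}\at_R,\qquad S=\Big(\sum_{R\in\B}\at_R^2\Big)^{1/2},\qquad
\widetilde S=\Big(\sum_{R\in\B}\|\at_R\|_\infty^2\one_R\Big)^{1/2}.
$$

Two counting functions govern the answer. Let $\Lambda\subseteq\Z^n$ and $m\ge1$. An \emph{$m$-grid} is a choice of $n$ partitions of $\Z$, each into at most $m$ intervals. Its \emph{cells} are the products of these intervals. Put
\begin{align*}
\Psi_\Lambda(m)&=\max\big\{\#\big(\Lambda\cap(A_1\times\dots\times A_n)\big):\ A_i\subset\Z,\ \#A_i\le m\big\},\\
\Gamma_\Lambda(m)&=\max\big\{\text{number of cells of $\mathcal P$ that meet $\Lambda$}:\ \mathcal P\text{ an $m$-grid}\big\}.
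\end{align*}
The first is the function by which Blei defines combinatorial dimension \cite{Bl}. For a collection $\B$, only the scales seen from a single point matter. We set
$$
\Lambda(x)=\{\kk(R):x\in R\in\B\},\qquad
\Psi_\B=\sup_x\Psi_{\Lambda(x)},\qquad \Gamma_\B=\sup_x\Gamma_{\Lambda(x)}.
$$
Finally, let $\eps_{i,k}$ be independent uniform random signs, and let $\eps_\kk=\prod_i\eps_{i,k_i}$.

We begin with martingales.

\begin{thmA}\label{t:A}
Suppose that every atom has integral zero in each variable separately. Then for $p\ge2$,
\begin{equation}\label{e:A}
\|F\|_p\le C\Big(\mathbb E\Big\|\sum_{R\in\B}\eps_{\kk(R)}\at_R\Big\|_p^p\Big)^{1/p}
\le C'\sqrt{\Psi_\B(p)}\,\|S\|_p,
\end{equation}
where $C,C'$ depend only on $n$ and $\theta$. Conversely, let all $X_i=\R$. For every nonempty $\Lambda\subseteq\Z^n$ and every $p\ge2$ there is such a sum, with scales in $\Lambda$, for which $\|F\|_p\ge2^{-n}\sqrt{\Psi_\Lambda(p)}\,\|S\|_p>0$.
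\end{thmA}

Our main result removes cancellation.

\begin{thmA}\label{t:B}
Suppose that the atoms satisfy
\begin{itemize}
\item[\textbf{(AO)}] \textbf{(almost orthogonality)} for every $\mathcal G\subseteq\B$,
$$
\Big\|\sum_{R\in\mathcal G}\at_R\Big\|_2^2\le C_0^2\sum_{R\in\mathcal G}\|\at_R\|_2^2,
$$
\end{itemize}
with $C_0\ge1$. Then for $p\ge2$,
\begin{equation}\label{e:B}
\|F\|_p\le CC_0\sqrt{\Gamma_\B(p)}\,\|\widetilde S\|_p,
\end{equation}
where $C$ depends only on $n$ and $\theta$. Conversely, let all $X_i=\R$. For every nonempty $\Lambda\subseteq\Z^n$ and every $p\ge2$ there is such a sum, with scales in $\Lambda$, $C_0=4^n$ and $S=\widetilde S$, for which $\|F\|_p\ge2^{-n}\sqrt{\Gamma_\Lambda(p)}\,\|\widetilde S\|_p>0$.
\end{thmA}

By Chebyshev's inequality, \eqref{e:B} gives the Chernoff--Hoeffding bound
\begin{equation}\label{e:tail}
\mu\Big(|F|>eCC_0\sqrt{\Gamma_\B(t)}\,\|\widetilde S\|_\infty\Big)\le e^{-t}\mu(\sh\B),\qquad t\ge2.
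\end{equation}
Thus if $\Gamma_\B(m)\le Km^\alpha$ for all $m\ge1$, then
\begin{equation}\label{e:CWW}
\int_{\sh\B}\exp\Big(c\,\big(|F|/\|\widetilde S\|_\infty\big)^{2/\alpha}\Big)\dd\mu\le C\mu(\sh\B),
\end{equation}
with $c>0$ depending only on $n,\theta,C_0,K,\alpha$. For martingales the same holds with $\Psi_\B$ and $S$.

\begin{remark}
Condition (AO) is necessary for \eqref{e:B} to hold for all subfamilies, since up to a constant it is the case $p=2$. The iterated condition of \cite{LPW} implies (AO) by integration. Under their condition, and without restriction on the scales, Li, Pipher and Wu obtain the smaller function $S$. Under (AO) this is impossible, as we show in the appendix.
\end{remark}

\begin{remark}
By the first inequality in \eqref{e:A}, any moment bound for polynomials in independent signs passes to multi-parameter martingales. For $n=2$, the Hanson--Wright inequality gives
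$$
\|F\|_p\le C\sqrt p\,\|S\|_p+Cp\,\big\|\,\|D\|_{\rm op}\big\|_p,
$$
where $D(x)$ is the matrix of double martingale differences at $x$. For larger $n$ one can use Lata{\l}a's estimates \cite{La}.
\end{remark}

\begin{remark}
Theorem \ref{t:A} is assembled from known ideas. These are Hitczenko's domination inequalities \cite{Hi93,Hi94} and Rudin's counting argument \cite{Ru}. The link between the growth of $\Psi_\Lambda$ and the moments of Rademacher chaos is due to Blei \cite{Bl}.

The new step in Theorem \ref{t:B} is Proposition \ref{p:embed}. A dual weight determines a grid at each point, across whose cells the weight changes little. We show that a Carleson sequence has bounded effective mass in each cell. The difficulty is that the division of each axis depends on all the other variables, so that it is not given by a multi-parameter stopping time. When the atoms are indicator functions, the problem is one of overlap of rectangles; for that circle of questions see \cite{CF,Ma}.

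Sharpness here means that an extremal sum exists. We do not prove lower bounds valid for every choice of signs, such as the small ball conjecture of \cite{BLV}.
\end{remark}

\subsection{Applications}

\noindent{\bf Application I:} The effective number of parameters.

\begin{corollary}\label{c:examples}
Let $n\ge2$ and $\Lambda\subseteq\Z^n$.
\begin{enumerate}
\item[\rm(a)] If $\Lambda$ lies within bounded distance of a $k$-dimensional affine subspace, $k\ge1$, then $\Gamma_\Lambda(m)\le C_\Lambda m^k$. Hence \eqref{e:CWW} holds with $\alpha=k$.
\item[\rm(b)] If $\Lambda$ is contained in the graph of a function $\Z^{n-1}\to\Z$ that is, in each variable, either nondecreasing or nonincreasing, then $\Gamma_\Lambda(m)\le nm^{n-1}$. The same bound holds for $\Gamma_\B$ if no member of $\B$ contains another.
\item[\rm(c)] Either $\Gamma_\Lambda(m)=m^n$ for all integers $m\ge1$, or $\Gamma_\Lambda(m)\le C_\Lambda m^{n-1}$.
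\item[\rm(d)] There is a set $\Lambda$ with $\Psi_\Lambda(m)=m$ and $\Gamma_\Lambda(m)=m^n$ for all integers $m\ge1$.
\end{enumerate}
\end{corollary}

On the set in (d), martingales with bounded square function have Gaussian tails, while almost orthogonal sums can be as large as in the full product. So cancellation cannot be dispensed with in general. By (c), for an infinite $\Lambda\subseteq\Z^2$ the best constant in Theorem \ref{t:B} has order $\sqrt p$ or $p$, and nothing in between. By contrast, Blei and K\"orner \cite{BK} constructed subsets of $\Z^2$ of every combinatorial dimension between $1$ and $2$. So every growth exponent in $[1/2,1]$ occurs in Theorem \ref{t:A}.

\medskip
\noindent{\bf Application II:} Area functions with an arbitrary set of dilations.

Let $V_i(y,t)=\mu_i(B(y,t))$ and $\eta>0$. Suppose that the measurable kernels $\psi^i_t(x,y)$ on $X_i$ vanish for $\rho_i(x,y)\ge t$, have integral zero in $x$, and satisfy
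\begin{equation}\label{e:kernel}
|\psi_t^i(x,y)|\le\frac1{V_i(y,t)},\qquad
|\psi_t^i(x,y)-\psi_t^i(x',y)|\le\Big(\frac{\rho_i(x,x')}t\Big)^\eta\frac1{V_i(y,t)}.
\end{equation}
For a function $G$ on $X\times(0,\infty)^n$, put
\begin{align*}
\Pi G(x)&=\int\prod_i\psi^i_{t_i}(x_i,y_i)\,G(y,t)\,\frac{{\rm d}\mu(y)\dd t}{t_1\cdots t_n},\\
\mathcal A_\gamma G(x)&=\Big(\int_{\{\rho_i(x_i,y_i)<\gamma t_i\ \forall i\}}|G(y,t)|^2\,\frac{{\rm d}\mu(y)\dd t}{\prod_it_iV_i(y_i,t_i)}\Big)^{1/2}.
\end{align*}
For $E\subseteq(0,\infty)^n$ let $\Lambda_E=\{(\lfloor\log_\delta t_i\rfloor)_i:t\in E\}$, where $\delta$ is the ratio of the dyadic systems.

\begin{thmA}\label{t:C}
There are $\gamma$ and $C$, depending only on the spaces and on $\eta$, with the following property. Let $G$ be bounded and measurable, supported in the product of a bounded subset of $X$ and a compact subset of $(0,\infty)^n$, and zero for $t\notin E$. Then
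$$
\|\Pi G\|_p\le C\sqrt{\Psi_{\Lambda_E}(p)}\,\|\mathcal A_\gamma G\|_p,\qquad p\ge2.
$$
\end{thmA}

On a Shilov boundary $\mathscr M_1\times\dots\times\mathscr M_n$ of Nagel and Stein \cite{NS}, the kernels of the reproducing formula in \cite[Section 5.2]{LPW} are of this kind, up to constant factors and a rescaling of $t$. Theorem \ref{t:C} therefore bounds the part of a function built from the dilations in $E$ by the area function taken over $E$ alone. For $E=(0,\infty)^n$ the factor is the $p^{n/2}$ of \cite{LPW}.

\subsection{Outline}
Section \ref{s:2} fixes notation. Theorems \ref{t:A} and \ref{t:B} are proved in Sections \ref{s:3} and \ref{s:4}, and the applications in Section \ref{s:5}. The appendix concerns the pointwise square function.

\section{Notation and Preliminaries}\label{s:2}

\subsection{Systems of dyadic cubes}
We use the cubes of Christ \cite{Ch} and Hyt\"onen and Kairema \cite{HK}, with one small ratio $\delta$ for all factors. The cubes of generation $k\in\Z$ partition $X_i$, each generation refines the previous one, and each cube $Q$ of generation $k$ satisfies $B(x_Q,c\delta^k)\subseteq Q\subseteq B(x_Q,C\delta^k)$. Doubling gives the constant $\theta$, so a cube has at most $1/\theta$ children. A cube is regarded as labelled by its generation.

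Let $E^i_k$ denote averaging over the cubes of generation $k$ in the $i$th variable, and $\Delta^i_k=E^i_{k+1}-E^i_k$. On $\R$ we use the standard intervals, of length $2^{-k}$. The digit $r_k(t)\in\{0,1\}$ records whether $t$ lies in the left or the right half of its interval of generation $k$.

Since $\B$ is finite, it suffices to prove \eqref{e:A} and \eqref{e:B} on each rectangle of a sufficiently coarse scale, and then add $p$th powers. Translating the scales does not change $\Psi$ or $\Gamma$. So in the proofs of the upper bounds \emph{each $X_i$ is a single cube of generation $0$, and all functions are constant on the cubes of some generation $L$ in each variable}.

Let $M_if=\max_{0\le k\le L}E^i_k|f|$ and $M=M_1\cdots M_n$. By Doob's inequality, $M_i$ has norm at most $q'$ on $L^q$. The average of $f$ over $J$ with respect to $\mu$ is $\langle f\rangle_J$, and with respect to another measure $\nu$ it is $\langle f\rangle_J^\nu$. In Sections \ref{s:3} and \ref{s:4}, constants $C$ depend only on $n$, $\theta$ and any displayed subscripts.

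\subsection{The counting functions}
The points of a set of size at most $m$ can be separated by a partition into at most $m$ intervals. Hence $\Psi_\Lambda\le\Gamma_\Lambda$. Merging consecutive intervals in groups of at most $3t$ turns a $tm$-grid into an $m$-grid, so
\begin{equation}\label{e:doubling}
\Gamma_\Lambda(tm)\le(3t)^n\,\Gamma_\Lambda(m),\qquad t,m\ge1.
\end{equation}

\section{Hoeffding inequalities for martingales: proof of Theorem \ref{t:A}}\label{s:3}

We first compare a one-parameter martingale with a Rademacher sum. For Haar series this is Hitczenko's theorem \cite{Hi93}. The treatment of large increments in the proof follows \cite[Section 3, Step I]{LPW}.

\begin{lemma}\label{l:one}
Let $n=1$, $d_k=\Delta_kd_k$ and $p\ge2$. Then $\|\sum_kd_k\|_p^p\le C^p\,\mathbb E\|\sum_k\eps_kd_k\|_p^p$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=\min(|t|,t^2)$. We claim that for some $c=c(\theta)\ge2$,
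\begin{equation}\label{e:exp}
\mathbb E\exp\big(\xi-c\varphi(\xi)\big)\le1
\end{equation}
whenever $\xi$ has mean zero and takes each of its values with probability at least $\theta$. If $|\xi|\le1/2$ everywhere, use $e^{t-t^2}\le1+t$. Otherwise note that $t-c\varphi(t)\le1/(4c)$ for all $t$, and $t-c\varphi(t)\le1/2-c/4$ for $|t|>1/2$. The left side of \eqref{e:exp} is then at most $(1-\theta)e^{1/(4c)}+\theta e^{1/2-c/4}$, which is less than $1$ for large $c$.

Put $N(x)=(\mathbb E|\sum_k\eps_kd_k(x)|^p)^{1/p}$, so that $|d_k|\le N$. We use the estimate
$$
\sum_{j\le p}b_j^*+\sqrt p\,\Big(\sum_{j>p}(b_j^*)^2\Big)^{1/2}\le C\Big(\mathbb E\Big|\sum_j\eps_jb_j\Big|^p\Big)^{1/p}
$$
of \cite{MS,Hi93}, where $(b_j^*)_{j\ge1}$ is the decreasing rearrangement of $(|b_j|)$. It shows that
\begin{equation}\label{e:comp}
c\sum_k\varphi(pd_k/\lambda)\le C_1p\qquad\text{on }\{N\le\lambda\}.
\end{equation}

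Let $f_k=\sum_{j<k}d_j$ and $f^*=\max_k|f_k|$. For $K>1$ let $\tau$ be the first $k$ with $|f_k|>K\lambda$. By \eqref{e:exp}, on each stopping cube the processes
$$
Z_k^\pm=\exp\sum_{\tau\le j<k}\big(\pm pd_j/\lambda-c\varphi(pd_j/\lambda)\big),\qquad k\ge\tau,
$$
are positive supermartingales starting at $1$. If $f^*>2K\lambda$ and $N\le\lambda$, then $|f_\tau|\le(K+1)\lambda$. By \eqref{e:comp}, one of the two processes then exceeds $e^{(K-1-C_1)p}$. Hence, for a large $K=K(\theta)$,
$$
\mu(f^*>2K\lambda,\ N\le\lambda)\le4^{-p}\mu(f^*>K\lambda).
$$
Integration against $p\lambda^{p-1}{\rm d}\lambda$ gives $(2K)^{-p}\|f^*\|_p^p\le(4K)^{-p}\|f^*\|_p^p+\|N\|_p^p$. Thus $\|f^*\|_p\le4K\|N\|_p$.
\end{proof}

Now let $\Sigma\subseteq\{1,\dots,n\}$. Let $d_\kk$, $\kk\in\Z^\Sigma$, be functions on $X$ with $d_\kk=\Delta^i_{k_i}d_\kk$ for all $i\in\Sigma$. Apply Lemma \ref{l:one} in each variable of $\Sigma$ in turn, with the other variables and the earlier signs fixed. Fubini's theorem gives
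\begin{equation}\label{e:dec}
\Big\|\sum_\kk d_\kk\Big\|_p^p\le C^p\,\mathbb E\Big\|\sum_\kk\eps_\kk d_\kk\Big\|_p^p,\qquad \eps_\kk=\prod_{i\in\Sigma}\eps_{i,k_i}.
\end{equation}

The next lemma is a weighted form of Rudin's argument. Call $A=\prod_{i\in\Sigma}A_i$ an \emph{$m$-product} if $A_i\subseteq\{0,\dots,L\}$ and $\#A_i\le m$.

\begin{lemma}\label{l:count}
Let $m\ge1$ be an integer and $|c_\kk|\le N_\kk$ for $\kk\in\{0,\dots,L\}^\Sigma$. There is a probability measure $\pi$ on the $m$-products such that, with $q_\kk=\pi\{A:\kk\in A\}$,
$$
\Big(\mathbb E\Big|\sum_\kk\eps_\kk c_\kk\Big|^{2m}\Big)^{1/(2m)}\le2^n\sum_\kk N_\kk\sqrt{q_\kk}.
$$
\end{lemma}

\begin{proof}
Discard the indices with $N_\kk=0$, and choose $\pi$ to maximize $\Phi=\sum N_\kk\sqrt{q_\kk}$. Every $q_\kk$ is positive, because the square root has infinite slope at $0$. Differentiating towards the point mass at $A$ gives $\sum_{\kk\in A}N_\kk/\sqrt{q_\kk}\le\Phi$. So the numbers $w_\kk=N_\kk/(\Phi\sqrt{q_\kk})$ have sum at most $1$ on each $m$-product, and $\sum N_\kk^2/w_\kk=\Phi^2$.

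Let $z_{i,k}$ be independent and uniform on the unit circle, and let $P=\sum c_\kk\prod_iz_{i,k_i}$. The coefficient of a monomial in $P^m$ is a sum of products $c_{\kk^1}\cdots c_{\kk^m}$. All indices that occur in this sum lie in a single $m$-product, so the corresponding sum of $w_{\kk^1}\cdots w_{\kk^m}$ is at most $1$. Parseval's identity and the Cauchy--Schwarz inequality give
$$
\mathbb E|P|^{2m}\le\sum_{\kk^1,\dots,\kk^m}\prod_{j=1}^m\frac{N_{\kk^j}^2}{w_{\kk^j}}=\Phi^{2m}.
$$
Finally condition on the signs $\eps_{i,k}$ of $\operatorname{Re}z_{i,k}$. The conditional mean of $z_{i,k}$ is $\eps_{i,k}\,\mathbb E|\operatorname{Re}z_{i,k}|$, and this last factor exceeds $1/2$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The first inequality is \eqref{e:dec} with $\Sigma=\{1,\dots,n\}$ and $d_\kk=\sum_{\kk(R)=\kk}\at_R$. For the second, fix $x$ and use Lemma \ref{l:count} with $m=\lceil p/2\rceil\le p$ and $N_\kk=|d_\kk(x)|$. We have
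$$
\sum_\kk N_\kk\sqrt{q_\kk}\le S(x)\Big(\sum_{\kk\in\Lambda(x)}q_\kk\Big)^{1/2}\le S(x)\sqrt{\Psi_\B(p)}.
$$

For the converse, let $A=\prod A_i$ attain $\Psi_\Lambda(p)$. On a large dyadic cube put $F(x)=\sum_{\kk\in\Lambda\cap A}\prod_i(-1)^{r_{k_i}(x_i)}$. Then $S=\sqrt{\Psi_\Lambda(p)}$ on this cube, and $F=\Psi_\Lambda(p)$ on a proportion at least $2^{-np}$ of it.
\end{proof}

\section{Hoeffding inequalities without cancellation: proof of Theorem \ref{t:B}}\label{s:4}

The argument has four parts. We estimate the entropy of a dual weight. We show that the weighted and unweighted measures have the same small sets as long as little entropy has accumulated. This gives a Carleson embedding in which each cell of a grid is counted once. We then apply the embedding in the variables in which an atom has no cancellation.

For a weight $v>0$ write ${\rm d}\nu=v\dd\mu$, and define
\begin{equation}\label{e:h}
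h_{i,k}=\frac{E^i_k\big[(E^i_{k+1}v)^2\big]}{(E^i_kv)^2}-1\ge0.
\end{equation}
In the $i$th variable, $h_{i,k}$ is constant on the cubes of generation $k$. It depends on the other variables without restriction.

\subsection{The entropy of a weight}
The following lemma is a version of the $L\log L$ estimates of Stein \cite{St}; see also \cite{Wi}.

\begin{lemma}\label{l:entropy}
Suppose that $M_iv\le Dv$ for all $i$, where $D\ge1$.
\begin{enumerate}
\item[\rm(i)] Fix all variables except the $i$th. For a cube $Q\subseteq X_i$ of generation $k$ and an integer $r\ge1$,
$$
\int_Q\Big(\sum_{l\ge k}h_{i,l}\Big)^rv\dd\mu_i\le r!\,(CD)^r\int_Qv\dd\mu_i.
$$
\item[\rm(ii)] If $J$ is a dyadic rectangle and $\nu(U\cap J)>\nu(J)/2$, then $\mu(U\cap J)\ge e^{-CD}\mu(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the $i$th variable and put $v_l=E^i_lv$. For $\lambda>\langle v\rangle_Q$, the first subcubes of $Q$ on which the average of $v$ exceeds $\lambda$ have average at most $\lambda/\theta$. They cover $Q\cap\{v>\lambda\}$. Hence
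$$
\int_{Q\cap\{v>\lambda\}}v\dd\mu_i\le\theta^{-1}\lambda\,\mu_i\big(Q\cap\{M_iv>\lambda\}\big).
$$
Integrating against ${\rm d}\lambda/\lambda$, we get
\begin{equation}\label{e:LlogL}
\int_Qv\log\frac v{\langle v\rangle_Q}\dd\mu_i\le\theta^{-1}\int_QM_iv\dd\mu_i\le\theta^{-1}D\int_Qv\dd\mu_i.
\end{equation}
The ratio $s=v_{l+1}/v_l$ lies in $(0,1/\theta]$, where $(s-1)^2\le C(s\log s-s+1)$. Since $E^i_ls=1$, we have for $l\ge k$
$$
\int_Qh_{i,l}\,v\dd\mu_i=\int_Q(s-1)^2v_l\dd\mu_i\le C\int_Qv\log\frac{v_{l+1}}{v_l}\dd\mu_i.
$$
The right side telescopes, and \eqref{e:LlogL} gives (i) for $r=1$. In general, bound the $r$th power by $r!\sum_{l_1\le\dots\le l_r}h_{i,l_1}\cdots h_{i,l_r}$. Apply the case $r=1$ to the sum over $l_r$ on each cube of generation $l_{r-1}$, and repeat.

For (ii), average $v$ over the sides of $J$ one at a time. Each partial average satisfies the hypothesis in the remaining variables. So $n$ applications of \eqref{e:LlogL} give $H:=\langle\log(v/\langle v\rangle_J)\rangle_J^\nu\le nD/\theta$. Jensen's inequality on $J\cap U$ and on $J\setminus U$ gives
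$$
\frac{\nu(U\cap J)}{\nu(J)}\log\frac{\mu(J)}{\mu(U\cap J)}\le H+\log2,
$$
and (ii) follows.
\end{proof}

\subsection{A change of measure}
Let $J=J_1\times\dots\times J_n$ have scale $\kk$. For $y\in J$, let $T_i(y)$ be the largest $l\in[k_i,L]$ such that
$$
\sum_{k_i\le j<l}h_{i,j}(y)\le1.
$$
Let $J^*(y)\subseteq J$ be the rectangle of scale $(T_1(y),\dots,T_n(y))$ that contains $y$. When the other variables are fixed, $T_i$ is a stopping time in the $i$th variable.

\begin{lemma}\label{l:transfer}
For every weight $v>0$ and every $U\subseteq J$,
$$
\frac{\nu\{y\in J:J^*(y)\subseteq U\}}{\nu(J)}\le C\Big(\frac{\mu(U)}{\mu(J)}\Big)^{1/(2n+1)}.
$$
\end{lemma}

\begin{proof}
Normalize so that $\mu_i(J_i)=1$ and $\nu(J)=1$. We compare the $T_i$ with stopping times that depend on the variables in a triangular way.

Let $v^{(i)}(y_i,\dots,y_n)$ be the average of $v$ over $J_1\times\dots\times J_{i-1}$, so that $v^{(1)}=v$ and $v^{(n+1)}=1$. For fixed $y_{i+1},\dots,y_n$, the sequence
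$$
W_{i,l}=E^i_lv^{(i)}/v^{(i+1)},\qquad l\ge k_i,
$$
is a positive martingale on $(J_i,\mu_i)$ starting at $1$. Fix $K\ge1$. Let $\sigma_i$ be the first $l$ with $W_{i,l}>K$, and $\sigma_i=L$ if there is none. Then $\sigma_i$ depends only on $y_i,\dots,y_n$, and
\begin{equation}\label{e:sigma}
W_{i,\sigma_i}\le K/\theta,\qquad\mu_i(\sigma_i<L)\le1/K.
\end{equation}

We first show that
\begin{equation}\label{e:late}
\nu(\sigma_i<T_i)\le\sqrt{e/K}.
\end{equation}
Fix all variables except $y_i$, and put $Y_l=E^i_lv/E^i_{k_i}v$. The conditional law of $y_i$ under $\nu$ has density $Y_L$. By \eqref{e:h}, $Y_l^2/\prod_{k_i\le j<l}(1+h_{i,j})$ is a martingale. At $l=T_i$ the product is at most $e$, so $\int Y_{T_i}^2\dd\mu_i\le e$. The event $\{\sigma_i<T_i\}$ is determined at time $T_i$. Its conditional probability is therefore the integral of $Y_{T_i}$ over it. The Cauchy--Schwarz inequality and \eqref{e:sigma} give \eqref{e:late}.

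Next let $P_i$ be the cube of generation $\sigma_i$ that contains $y_i$. Define
$$
f_i(y_{i+1},\dots,y_n)=(\mu_1\times\dots\times\mu_i)\big\{z:\ \{z\}\times P_{i+1}\times\dots\times P_n\subseteq U\big\}.
$$
Thus $f_0$ is the indicator of $\{P_1\times\dots\times P_n\subseteq U\}$, and $f_n=\mu(U)$. Fix $y_{i+1},\dots,y_n$, which fixes $P_{i+1},\dots,P_n$. Then $f_{i-1}$ depends on $y_i$ only through $P_i$. Since $y_i\in P_i$, its integral with respect to $\mu_i$ is at most $f_i$. Hence
$$
\int_{J_i}f_{i-1}\frac{v^{(i)}}{v^{(i+1)}}\dd\mu_i=\int_{J_i}f_{i-1}W_{i,\sigma_i}\dd\mu_i\le\frac K\theta f_i.
$$
This shows that $\int f_{i-1}\dd\nu\le(K/\theta)\int f_i\dd\nu$. So $\int f_0\dd\nu\le(K/\theta)^n\mu(U)$.

If $\sigma_i\ge T_i$ for all $i$, then $\prod P_i\subseteq J^*(y)$. The measure in the lemma is therefore at most $n\sqrt{e/K}+(K/\theta)^n\mu(U)$. Take $K=\mu(U)^{-2/(2n+1)}$.
\end{proof}

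\subsection{A weighted Carleson embedding}
A family of numbers $\tau_J\ge0$, indexed by dyadic rectangles, is \emph{Carleson} if $\sum_{J\subseteq U}\tau_J\mu(J)\le\mu(U)$ for every union $U$ of rectangles.

\begin{proposition}\label{p:embed}
Suppose that $M_iv\le Dv$ for all $i$, and let $O$ be a union of rectangles. To each $y\in O$ one can attach a $B(y)$-grid $\mathcal P(y)$, depending only on $v$ and $O$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\int_OB^r\dd\nu\le C_rD^r\nu(O)$ for all integers $r\ge1$.
\item[\rm(ii)] Let $\tau$ be a Carleson family supported on rectangles contained in $O$. Let $c_\tau(y)$ be the number of cells of $\mathcal P(y)$ that meet $\{\kk(J):y\in J,\ \tau_J>0\}$. Then for every $g\ge0$,
\begin{equation}\label{e:embed}
\sum_J\tau_J\big(\langle g\rangle_J^\nu\big)^{3/2}\nu(J)\le C\int_Og^{3/2}c_\tau\dd\nu.
\end{equation}
\end{enumerate}
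\end{proposition}

\begin{proof}
{\bf Step I: the grid.} Let $\kappa_i(y)$ be the least $k\ge0$ for which the cube of generation $k$ containing $y_i$ lies in the slice of $O$ through $y$ in direction $i$. Divide the $i$th axis into the intervals on which
$$
l\longmapsto\Big\lfloor\sum_{\kappa_i(y)\le j<l}h_{i,j}(y)\Big\rfloor
$$
is constant. This gives a $B(y)$-grid with $B=1+\max_i\sum_{j\ge\kappa_i}h_{i,j}$. Lemma \ref{l:entropy}(i), applied on the maximal cubes of each slice, proves (i).

If $y\in J\subseteq O$, then $k_i(J)\ge\kappa_i(y)$. Suppose that $J,J'\subseteq O$ contain $y$ and have scales in the same cell of $\mathcal P(y)$. The sum of $h_{i,j}(y)$ over $k_i(J)\le j<k_i(J')$ is then less than $1$ for each $i$. Hence
\begin{equation}\label{e:samecell}
J^*(y)\subseteq J'.
\end{equation}

\smallskip
\noindent{\bf Step II: an ordering.} As in the covering lemma of C\'ordoba and R.~Fefferman \cite{CF}, we order the rectangles so that each has little overlap with its predecessors. Let $r=5(2n+1)$ and $q=r+1$. Let $N=\sum\tau_J\one_J$, summed over any subfamily of the support of $\tau$. By H\"older's inequality and the Carleson condition, for $f\ge0$,
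$$
\int Nf\dd\mu=\sum\tau_J\mu(J)\langle f\rangle_J\le\Big(\sum\tau_J\mu(J)\Big)^{1/q}\|Mf\|_{q'}.
$$
By duality,
$$
\sum\tau_J\mu(J)\langle N^r\rangle_J=\int N^q\dd\mu\le C\sum\tau_J\mu(J).
$$
So some member $J$ of the subfamily has $\langle N^r\rangle_J\le C$. Starting from the whole support, put such a member last, remove it, and repeat. We obtain a total order such that
\begin{equation}\label{e:order}
\langle N_J^r\rangle_J\le C,\qquad\text{where }N_J=\sum_{J'\preceq J}\tau_{J'}\one_{J'}.
\end{equation}

\smallskip
\noindent{\bf Step III: the embedding.} For $y\in J$ put $n_J(y)=\min_{J^*(y)}N_J$. Lemma \ref{l:transfer} with $U=J\cap\{N_J>t\}$, together with \eqref{e:order}, gives $\nu\{y\in J:n_J(y)>t\}\le Ct^{-5}\nu(J)$. Hence $\langle(1+n_J)^4\rangle_J^\nu\le C$. By H\"older's inequality,
$$
\big(\langle g\rangle_J^\nu\big)^{3/2}\le\big\langle g^{3/2}(1+n_J)^{-2}\big\rangle_J^\nu\,\Big(\big\langle(1+n_J)^4\big\rangle_J^\nu\Big)^{1/2}.
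$$
The left side of \eqref{e:embed} is thus at most
$$
C\int_Og(y)^{3/2}\sum_{J\ni y}\frac{\tau_J}{(1+n_J(y))^2}\dd\nu(y).
$$
Fix $y$ and a cell of $\mathcal P(y)$. Let $J^1\prec J^2\prec\cdots$ be the rectangles in the support of $\tau$ that contain $y$ and have scales in this cell. By \eqref{e:samecell}, $n_{J^s}(y)\ge\tau_{J^1}+\dots+\tau_{J^s}$. So the cell contributes at most $\int_0^\infty(1+t)^{-2}\dd t=1$ to the inner sum. This proves \eqref{e:embed}.
\end{proof}

\subsection{Proof of \eqref{e:B}}

\noindent{\bf Step I: separating the cancellation.} By (P2), $\at_R=\sum_{\Sigma\subseteq\{1,\dots,n\}}\at_R^\Sigma$, where
$$
\at_R^\Sigma=\prod_{i\in\Sigma}\Delta^i_{k_i(R)}\prod_{i\notin\Sigma}E^i_{k_i(R)}\,\at_R.
$$
We estimate each $F^\Sigma=\sum_R\at_R^\Sigma$ separately. If $\Sigma=\{1,\dots,n\}$, use Theorem \ref{t:A}, with $|\at_R^\Sigma|\le2^n\|\at_R\|_\infty\one_R$ and $\Psi_\B\le\Gamma_\B$.

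Otherwise write $x=(u,y)$ and $R=I\times J$, where $u$ and $I$ refer to the variables in $\Sigma$. If $\Sigma$ is empty, $u$ ranges over a single point of mass $1$. We use the letter $\mu$ for the product measure in any group of variables. Then $\at_R^\Sigma=b_R(u)\one_J(y)$, where $b_R$ is supported on $I$ and is constant on the children of $I$. Put $a_R=\|\at_R\|_\infty$.

We claim that, for a large constant $C_2$, the numbers $m_R=\|b_R\|_\infty/(C_2C_0)$ satisfy
\begin{equation}\label{e:packing}
\sum_{J\in\mathcal J}m_{I\times J}\,\mu(J)\le\mu(\sh\mathcal J)^{1/2}\Big(\sum_{J\in\mathcal J}a_{I\times J}^2\,\mu(J)\Big)^{1/2}
\end{equation}
for every $I$ and every family $\mathcal J$. Here $m_R=a_R=0$ for $R\notin\B$.

To see this, split $\mathcal J$ into at most $2\theta^{-n}$ classes, according to a child $I'$ of $I$ on which $|b_{I\times J}|$ is largest and the sign of $b_{I\times J}$ there. Let $G$ be the sum of the original atoms $\at_{I\times J}$ over one class. Let $G'=\prod_{i\in\Sigma}\Delta^i_{k_i(I)}G$. Then $\|G'\|_2\le\|G\|_2$, and $G'$ vanishes for $y\notin\sh\mathcal J$. Summing over the class, we have for $u\in I'$
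$$
\sum_J\|b_{I\times J}\|_\infty\,\mu(J)=\Big|\int G'(u,y)\dd\mu(y)\Big|.
$$
Square, use the Cauchy--Schwarz inequality, and integrate over $I'$. By (AO),
$$
\mu(I')\Big(\sum_J\|b_{I\times J}\|_\infty\,\mu(J)\Big)^2\le\mu(\sh\mathcal J)\,C_0^2\,\mu(I)\sum_Ja_{I\times J}^2\,\mu(J).
$$
As $\mu(I')\ge\theta^n\mu(I)$, this proves \eqref{e:packing}.

\smallskip
\noindent{\bf Step II: the variables with cancellation.} Fix $u$. For $\kk\in\{0,\dots,L\}^\Sigma$, let $I_\kk$ be the rectangle of scale $\kk$ containing $u$. Write $m_{\kk,J}$ and $a_{\kk,J}$ for the numbers attached to $I_\kk\times J$. Apply \eqref{e:dec} to $F^\Sigma$, and then Lemma \ref{l:count} at each point, with $m=\lceil p/2\rceil$ and $N_\kk=C_2C_0\sum_Jm_{\kk,J}\one_J(y)$. It remains to prove, for each $u$, that
\begin{equation}\label{e:goal}
\Big\|\sum_{\kk,J}m_{\kk,J}\,\phi_\kk\one_J\Big\|_{L^p({\rm d}y)}\le C\sqrt{\Gamma_\B(p)}\,\|\widetilde S(u,\cdot)\|_{L^p({\rm d}y)},
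\end{equation}
where $\phi_\kk(y)^2=\pi_y\{A:\kk\in A\}$ for some probability measures $\pi_y$ on the $p$-products. From now on we suppress $u$ and work in the $y$ variables. Thus $\widetilde S^2=\sum_{\kk,J}a_{\kk,J}^2\one_J$.

Let $g\ge0$, with $\|g\|_{p'}=1$, attain the norm on the left of \eqref{e:goal}. As in \cite{FP}, we pass to the Rubio de Francia majorant
$$
v=\sum_{j\ge0}(2np)^{-j}\Big(\sum_iM_i\Big)^jg.
$$
Then $v>0$, $v\ge g$, $\|v\|_{p'}\le2$ and $M_iv\le Dv$ with $D=2np$. The left side of \eqref{e:goal} is at most $\sum_{\kk,J}m_{\kk,J}\langle\phi_\kk\rangle_J^\nu\,\nu(J)$.

\smallskip
\noindent{\bf Step III: a local estimate.} Let $\mathcal J$ be a family of rectangles with union $O$. We show that for every $t>0$,
\begin{equation}\label{e:local}
\sum_\kk\sum_{J\in\mathcal J}m_{\kk,J}\langle\phi_\kk\rangle_J^\nu\,\nu(J)\le t\sum_\kk\sum_{J\in\mathcal J}a_{\kk,J}^2\,\nu(J)+\frac Ct\,\Gamma_\B(p)\,\nu(O).
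\end{equation}
For $\lambda>0$ put $\tau^\lambda_{\kk,J}=\lambda m_{\kk,J}$ if $J\in\mathcal J$ and $m_{\kk,J}>\lambda a_{\kk,J}^2$, and $\tau^\lambda_{\kk,J}=0$ otherwise. For each $\kk$ and $\lambda$ this family is Carleson. Indeed, insert $a_{\kk,J}^2\le m_{\kk,J}/\lambda$ on the right of \eqref{e:packing}.

The terms of \eqref{e:local} with $m_{\kk,J}\langle\phi_\kk\rangle_J^\nu\le ta_{\kk,J}^2$ are covered by the first sum on the right. For any other term, choose $s\in2^\Z$ with $2s<\langle\phi_\kk\rangle_J^\nu\le4s$, and let $\lambda(s)=t/(4s)$. Then $m_{\kk,J}>\lambda(s)a_{\kk,J}^2$ and $\langle\phi_\kk\one_{\{\phi_\kk>s\}}\rangle_J^\nu>s$. Hence
$$
m_{\kk,J}\langle\phi_\kk\rangle_J^\nu\le\frac{16s^2}t\,\tau_{\kk,J}^{\lambda(s)}\le\frac{16s^{1/2}}t\,\tau_{\kk,J}^{\lambda(s)}\Big(\big\langle\phi_\kk\one_{\{\phi_\kk>s\}}\big\rangle_J^\nu\Big)^{3/2}.
$$
Apply Proposition \ref{p:embed} for each $\kk$ and $s$. The grid $\mathcal P(y)$ is the same for all of them. Let $c_\kk(y)$ count its cells that meet $\{\kk(J):y\in J,\ I_\kk\times J\in\B\}$. The remaining terms add up to at most
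$$
\frac Ct\sum_\kk\sum_{s\in2^\Z}s^{1/2}\int_{O\cap\{\phi_\kk>s\}}\phi_\kk^{3/2}c_\kk\dd\nu\le\frac Ct\int_O\sum_\kk\phi_\kk^2c_\kk\dd\nu.
$$
Now $\sum_\kk\phi_\kk^2c_\kk$ is the $\pi_y$-average of $\sum_{\kk\in A}c_\kk(y)$. Given $A$, divide each axis in $\Sigma$ into at most $p$ intervals that separate the points of $A_i$. Divide the other axes according to $\mathcal P(y)$. The sum over $A$ then counts distinct cells that meet $\Lambda(u,y)$. By \eqref{e:doubling},
$$
\sum_\kk\phi_\kk^2c_\kk\le\Gamma_\B(p+B)\le C(1+B/p)^n\,\Gamma_\B(p).
$$
Since $D=2np$, Proposition \ref{p:embed}(i) completes the proof of \eqref{e:local}.

\smallskip
\noindent{\bf Step IV: summation.} By \eqref{e:packing}, only rectangles $J$ with some $a_{\kk,J}>0$ contribute. Put such a $J$ in $\mathcal J_j$ if $j$ is the least integer with $\nu(J\cap\{\widetilde S>2^j\})\le\nu(J)/2$. Let $O_j=\sh\mathcal J_j$. Then
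$$
\sum_\kk\sum_{J\in\mathcal J_j}a_{\kk,J}^2\,\nu(J)\le2\int_{O_j\cap\{\widetilde S\le2^j\}}\widetilde S^2\dd\nu\le2\cdot4^j\nu(O_j).
$$
Use \eqref{e:local} for $\mathcal J_j$ with $t=2^{-j}\sqrt{\Gamma_\B(p)}$, and sum over $j$. Since $\|v\|_{p'}\le2$, the left side of \eqref{e:goal} is at most
$$
C\sqrt{\Gamma_\B(p)}\int\sum_j2^j\one_{O_j}\,v\dd\mu\le C\sqrt{\Gamma_\B(p)}\,\Big(\sum_j2^{jp}\mu(O_j)\Big)^{1/p}.
$$
By the minimality of $j$ and Lemma \ref{l:entropy}(ii), $M\one_{\{\widetilde S>2^{j-1}\}}\ge e^{-Cp}$ on $O_j$. The $L^2$ bound for $M$ gives $\mu(O_j)\le e^{Cp}\mu(\widetilde S>2^{j-1})$. After the $p$th root is taken, $e^{Cp}$ becomes a constant. The last factor is therefore at most $C\|\widetilde S\|_p$. This proves \eqref{e:goal}, and hence \eqref{e:B}. \qed

\subsection{Sharpness}\label{s:sharp}
Take a grid that attains $\Gamma=\Gamma_\Lambda(p)$. Form $\Lambda'$ by choosing one point of $\Lambda$ in each cell that it meets. From each interval on the $i$th axis, select the largest $i$th coordinate of a point of $\Lambda'$ lying in that interval, if there is one. Call the selected set $H_i$, so that $\#H_i\le p$.

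Let $Q$ be a large dyadic cube. Let $\B$ consist of the rectangles $R\subseteq Q$ of scale $\kk\in\Lambda'$ on which
$$
r_l(x_i)=0\qquad\text{for all $i$ and all $l\in H_i$ with $l<k_i$}.
$$
Put $\at_R=\one_R$. For such an $R$ let $l_i=\min\{l\in H_i:l\ge k_i\}$, and let $U_R$ be the part of $R$ where $r_{l_i}(x_i)=1$ for all $i$. Then $|U_R|=2^{-n}|R|$. On $U_R$, the number $l_i$ is the first element of $H_i$ at which $x_i$ has digit $1$. These numbers determine the cell of $\kk$, and hence $R$. So the sets $U_R$ are disjoint. For $\mathcal G\subseteq\B$ and $f\ge0$,
\begin{equation}\label{e:sparse}
\sum_{R\in\mathcal G}\int_Rf\le2^n\sum_{R\in\mathcal G}\int_{U_R}Mf\le4^n\Big(\sum_{R\in\mathcal G}|R|\Big)^{1/2}\|f\|_2.
\end{equation}
This is (AO) with $C_0=4^n$. We have $S=\widetilde S\le\sqrt\Gamma\,\one_Q$. Also $F=\Gamma$ where all the digits $r_l(x_i)$, $l\in H_i$, vanish, which is a proportion at least $2^{-np}$ of $Q$. The proof of Theorem \ref{t:B} is complete. \qed

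\section{Applications: effective parameters and area functions}\label{s:5}

\subsection{Proof of Corollary \ref{c:examples}}
(a) Let $V$ be the subspace. Every point of $\Lambda$ is $\lfloor w\rfloor+\jj$, with $w\in V$ and $\jj$ in a fixed finite set. Given $\jj$ and an $m$-grid, the cell of this point is determined by the position of $w$ relative to at most $nm$ hyperplanes. These cut $V$ into $O(m^k)$ faces.

(b) Reversing an axis does not change $\Gamma$. After suitable reversals, in both cases no point of the scale set ($\Lambda$ or $\Lambda(x)$) is smaller than another in every coordinate. Index the cells of a grid by $\{1,\dots,\lfloor m\rfloor\}^n$. Each line in the direction $(1,\dots,1)$ then contains at most one occupied cell, and there are at most $nm^{n-1}$ such lines.

(c) For an integer $q\ge1$ we define a set $P_q\subseteq\{0,\dots,q^n-1\}^n$. It has one point for each $a\in\{0,\dots,q-1\}^n$. The $i$th coordinate of this point has base $q$ digits $a_i,a_{i+1},\dots,a_{i-1}$, in cyclic order, with $a_i$ leading. Each coordinate projection of $P_q$ is a bijection, so $P_q$ is an $n$-dimensional permutation matrix. Dividing each axis according to the leading digit shows that $\Gamma_{P_q}(q)=q^n$.

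The theorem of Marcus and Tardos \cite{MT} for $n=2$, and of Klazar and Marcus \cite{KM} in general, is as follows. An $n$-dimensional $0$--$1$ array of side $m$ has $O_P(m^{n-1})$ ones if no subarray has ones in all the positions of a given permutation matrix $P$. Suppose that $\Gamma_\Lambda(q)<q^n$ for some $q$. Then the array of occupied cells of any grid avoids $P_q$ in this sense. Otherwise, merging intervals would give a $q$-grid with $q^n$ occupied cells. Hence $\Gamma_\Lambda(m)=O(m^{n-1})$.

(d) Place the sets $P_1,P_2,\dots$ along the diagonal, with disjoint projections on each axis. Their union $\Lambda$ has $\Gamma_\Lambda(m)=m^n$. It is infinite and projects injectively on each axis, so $\Psi_\Lambda(m)=m$. \qed

\subsection{Proof of Theorem \ref{t:C}}
The reduction to martingales follows \cite{CWW} and \cite[Section 5]{LPW}. We treat each shift of scales separately in order to keep track of $\Lambda_E$. We may assume that $G$ and the kernels are real.

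Each $X_i$ carries finitely many adjacent dyadic systems. Any ball of radius in $(\delta^{k+3},\delta^{k+2}]$ lies in a cube of generation $k$ of one of them \cite{HK,KLPW}. Fix a reference system in $X_i$. For a fixed integer $c$, we can then assign to each of its cubes $P$, of generation $k$, a cube $\widehat P$ of generation $k-c$ in an adjacent system, so that
\begin{equation}\label{e:adj}
B(y,t)\subseteq\widehat P\subseteq B(y,\gamma t)\qquad\text{for }y\in P,\ \delta^{k+1}<t\le\delta^k.
\end{equation}
This fixes $\gamma$. Doing so in every factor assigns a rectangle $R$ to each $(y,t)$. After splitting $G$ into boundedly many parts, we may suppose that all these rectangles come from one product system. Let $\mathcal T_R$ be the set of $(y,t)$ assigned to $R$, and put
$$
f_R=\Pi(G\one_{\mathcal T_R}),\qquad\lambda_R^2=\frac1{\mu(R)}\int_{\mathcal T_R}|G|^2\,\frac{{\rm d}\mu(y)\dd t}{t_1\cdots t_n}.
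$$
Only finitely many $R$ occur, and their scales lie in a translate of $\Lambda_E$. By \eqref{e:adj} and doubling, $V_i(y_i,t_i)\approx\mu_i(R_i)$ on $\mathcal T_R$. Hence $\sum_R\lambda_R^2\one_R\le C(\mathcal A_\gamma G)^2$.

For $(y,t)\in\mathcal T_R$, the function $\psi^i_{t_i}(\cdot,y_i)$ is supported on $R_i$ and has integral zero. By \eqref{e:kernel}, it is the uniformly convergent sum of its differences of generations $k_i(R)+j$, $j\ge0$. The $j$th difference is bounded by $C\delta^{\eta j}\one_{R_i}/\mu_i(R_i)$. With $\Delta_\kk=\prod_i\Delta^i_{k_i}$, the Cauchy--Schwarz inequality gives
$$
|\Delta_{\kk(R)+\jj}f_R|\le C\delta^{\eta(j_1+\dots+j_n)}\lambda_R\one_R.
$$
Thus $\Pi G=\sum_{\jj\ge0}F_\jj$, where $F_\jj=\sum_R\Delta_{\kk(R)+\jj}f_R$. Each $F_\jj$ is a sum of atoms with cancellation, whose scales lie in a translate of $\Lambda_E$. Its square function is at most $C\delta^{\eta(j_1+\dots+j_n)}\mathcal A_\gamma G$. Apply Theorem \ref{t:A} to each $F_\jj$ and sum over $\jj$. \qed

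\section{Appendix: the pointwise square function}

With all scales allowed in two parameters, Theorem \ref{t:B} gives $\|F\|_p\le Cp\|\widetilde S\|_p$. The following example shows that $\widetilde S$ cannot be replaced by $S$.

\begin{proposition}
For each integer $p\ge2$ there are atoms on $[0,1)^2$ that satisfy {\rm(AO)} with an absolute constant, and for which $\|F\|_p\ge\frac18p^{3/2}\|S\|_p>0$.
\end{proposition}

\begin{proof}
For $0\le a<p$ let $I_a=[0,2^{-a})$, with right half $I_a^+$. For $0\le b\le p$ let $Y_b$ be the set of $y\in[0,1)$ with $r_{jp-1}(y)=0$ for $1\le j\le b$. Take all rectangles $R=I_a\times J$ such that, for some $b<p$, the interval $J$ lies in $Y_b$ and has generation $l\in[bp,(b+1)p)$. Let $\chi_J$ be the Haar function of $J$, with values $\pm1$. Put
$$
\at_R=p^{-1}\one_R+p^{-1/2}\one_{I_a^+}\otimes\chi_J.
$$
Then $\|\at_R\|_2^2\ge|R|/(2p)$, and the second summands are pairwise orthogonal.

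To handle the first summands, divide the rectangles into $p$ classes according to $l$ modulo $p$. Within a class, the sets $I_a^+\times(J\setminus Y_{b+1})$ are disjoint and have measure $|R|/4$. The argument of \eqref{e:sparse} in each class and the Cauchy--Schwarz inequality give $\|\sum_{\mathcal G}p^{-1}\one_R\|_2^2\le Cp^{-1}\sum_{\mathcal G}|R|$. So (AO) holds.

At any point there are at most $p^3$ nonzero first summands and at most $p^2$ nonzero second summands. Hence $S^2\le4p$. On $[0,2^{-p})\times Y_p$, which has measure $4^{-p}$, we have $F=p^2$. Therefore $\|F\|_p\ge p^2/4$, while $\|S\|_p\le2\sqrt p$.
\end{proof}

\begin{thebibliography}{HLWW}

\bibitem[BLV]{BLV} D. Bilyk, M. Lacey and A. Vagharshakyan, On the small ball inequality in all dimensions, \emph{J. Funct. Anal.} 254 (2008), 2470--2502.

\bibitem[Bl]{Bl} R. Blei, \emph{Analysis in integer and fractional dimensions}, Cambridge University Press, 2001.

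\bibitem[BK]{BK} R. Blei and T. K\"orner, Combinatorial dimension and random sets, \emph{Israel J. Math.} 47 (1984), 65--74.

\bibitem[CWW]{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, Some weighted norm inequalities concerning the Schr\"odinger operators, \emph{Comment. Math. Helv.} 60 (1985), 217--246.

\bibitem[Ch]{Ch} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990), 601--628.

\bibitem[CF]{CF} A. C\'ordoba and R. Fefferman, A geometric proof of the strong maximal theorem, \emph{Ann. of Math.} 102 (1975), 95--100.

\bibitem[FP]{FP} R. Fefferman and J. Pipher, Multiparameter operators and sharp weighted inequalities, \emph{Amer. J. Math.} 119 (1997), 337--369.

\bibitem[HLWW]{HLWW} Y. Han, J. Li, B. D. Wick and L. Wu, Chang--Wilson--Wolff and Hoeffding inequalities for flag square functions, arXiv:2611.39778.

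\bibitem[Hi93]{Hi93} P. Hitczenko, Domination inequality for martingale transforms of a Rademacher sequence, \emph{Israel J. Math.} 84 (1993), 161--178.

\bibitem[Hi94]{Hi94} P. Hitczenko, On a domination of sums of random variables by sums of conditionally independent ones, \emph{Ann. Probab.} 22 (1994), 453--468.

\bibitem[Ho]{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[HK]{HK} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, \emph{Colloq. Math.} 126 (2012), 1--33.

\bibitem[KLPW]{KLPW} A. Kairema, J. Li, M. C. Pereyra and L. A. Ward, Haar bases on quasi-metric measure spaces, and dyadic structure theorems for function spaces on product spaces of homogeneous type, \emph{J. Funct. Anal.} 271 (2016), 1793--1843.

\bibitem[KM]{KM} M. Klazar and A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, \emph{Adv. in Appl. Math.} 38 (2007), 258--266.

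\bibitem[La]{La} R. Lata{\l}a, Estimates of moments and tails of Gaussian chaoses, \emph{Ann. Probab.} 34 (2006), 2315--2331.

\bibitem[LPW]{LPW} J. Li, J. Pipher and L. Wu, Chernoff--Hoeffding inequalities, almost orthogonality and bounded multi-parameter square functions, arXiv:2611.39239.

\bibitem[MT]{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem[Ma]{Ma} H. Martikainen, The Zygmund conjecture and the geometry of multiparameter maximal operators, arXiv:2609.23895.

\bibitem[MS]{MS} S. J. Montgomery-Smith, The distribution of Rademacher sums, \emph{Proc. Amer. Math. Soc.} 109 (1990), 517--522.

\bibitem[NS]{NS} A. Nagel and E. M. Stein, On the product theory of singular integrals, \emph{Rev. Mat. Iberoamericana} 20 (2004), 531--561.

\bibitem[Pi]{Pi} J. Pipher, Bounded double square functions, \emph{Ann. Inst. Fourier} 36 (1986), 69--82.

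\bibitem[Ru]{Ru} W. Rudin, Trigonometric series with gaps, \emph{J. Math. Mech.} 9 (1960), 203--227.

\bibitem[St]{St} E. M. Stein, Note on the class $L\log L$, \emph{Studia Math.} 32 (1969), 305--310.

\bibitem[Wi]{Wi} M. Wilson, \emph{Weighted Littlewood--Paley theory and exponential-square integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\end{thebibliography}
\end{document}
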